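\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\K}{\mathbb K}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\Sp}{\mathsf{Sp}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{Operadic norms and chromatic support}
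\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which unital operads satisfy May's nilpotence conjecture and Hahn's theorem on chromatic heights, assuming only that the space of $p$-ary operations has bounded mod $p$ homology. If the operad has a $C_p$-norm, in a homological sense, then the chromatic supports of its algebras are the initial segments of $\N$. If not, then every subset of $\N$ occurs. In particular, both theorems hold for the Deligne--Mumford operad, whose spaces are closed manifolds. We prove the corresponding dichotomy for algebras in $G$-spectra over a genuine equivariant operad, for any finite group $G$. A main ingredient is an exponent theorem for the free algebra on a circle over an operad without a norm.
\end{abstract}

\tableofcontents

\section{Introduction}

A fully commutative multiplication places strong restrictions on the spectrum which carries it. Mathew--Naumann--Noel \cite{MNN15}, settling a conjecture of May, showed that the integral Hurewicz map detects nilpotence in any $\mathbb E_\infty$-ring, and even in any $H_\infty$-ring. Hahn \cite{Hah16}, settling a conjecture of Hovey, showed that if such a ring is $K(n)$-acyclic, then it is $K(n+1)$-acyclic.

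Both statements fail at every finite stage of the little disks filtration. Hahn \cite{Hah17} constructed $K(h)$-local $\mathbb E_n$-rings with non-nilpotent torsion, and Burklund \cite{Bur22} constructed $\mathbb E_n$-structures on generalized Moore spectra of every type. However, these results concern a single family of operads. They leave open which feature of $\mathbb E_\infty$ is responsible, and which other operads share it.

Equivariant homotopy theory offers a candidate. Blumberg--Hill \cite{BH15} distinguish the equivariant forms of $\mathbb E_\infty$ by the \textit{norms} they encode. A genuine equivariant operad $\P$ in the sense of Bonventre--Pereira \cite{BP21} has a whole space $\P(T)$ of norms for each finite $H$-set $T$, and Bonventre's genuine operadic nerve $N^\otimes\P$ \cite{Bon19} allows it to act on $G$-spectra. These spaces need not be contractible, and the symmetric groups need not act freely. Thus even an ordinary operad $\O$, given the trivial action of $C_p$, has a space of norms for the free orbit, namely $\O(p)^{C_p}$.

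In this paper, we show that norms decide the question. We use the following homotopy invariant form of the condition $\O(p)^{C_p}\neq\varnothing$.

\begin{definition}
Let $p$ be a prime, and $C_p\leq\Sigma_p$ the subgroup generated by a $p$-cycle. An operad $\O$ \textit{has a $p$-norm} if
\[
H^*(BC_p;\Fp)\longrightarrow H^*(\O(p)_{hC_p};\Fp)
\]
is injective. It is \textit{$p$-bounded} if $H_i(\O(p);\Fp)=0$ for all large $i$.
\end{definition}

If $\O(p)$ is a finite-dimensional $C_p$-CW complex, then $\O$ is $p$-bounded, and has a $p$-norm exactly when $\O(p)^{C_p}\neq\varnothing$.

An \textit{$\O$-ring} is an algebra over $N^\otimes\O$ in spectra, and the \textit{support} of a spectrum at $p$ is
\[
\supp R=\{h\in\N : K(h)_*R\neq0\},\qquad \N=\{0,1,2,\dots\}.
\]
Our operads will be unital, in the sense of Definition \ref{UNITAL}. The first main result says that only the two extreme behaviors occur.

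\begin{mainthm}\label{THMI}
Let $\O$ be a unital operad.
\begin{itemize}
\item[(a)] If $\O$ has a $p$-norm, then the supports of $\O$-rings are exactly the initial segments of $\N$.
\item[(b)] If $\O$ is $p$-bounded and has no $p$-norm, then every subset of $\N$ is the support of an $\O$-ring. Moreover, for all large $k$, the Moore spectrum $\Sph/p^k$ is a retract under $\Sph$ of an $\O$-ring.
\end{itemize}
\end{mainthm}

Nothing is assumed about the operations of arity greater than $p$. In particular, the multiplication need not be homotopy associative. When all the spaces $\O(m)$ are connected it is homotopy associative and commutative, and we can ask about nilpotence.

\begin{mainthm}\label{THMII}
Let $\O$ be a unital operad all of whose spaces are connected. If $\O$ has a $p$-norm for every $p$, then for every $\O$-ring $R$, a homogeneous class in $\pi_*R$ with nilpotent image in $H_*(R;\mathbb Z)$ is nilpotent. The converse holds if $\O$ is $p$-bounded for every $p$.
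\end{mainthm}

For example, the operad of moduli spaces $\overline{\mathcal M}_{0,m+1}$ has a norm at every prime. Hence its algebras, the hypercommutative ring spectra, satisfy both May's conjecture and Hahn's theorem. The real locus of this operad satisfies Hahn's theorem at $p=2$ and at no other prime.

Now let $G$ be a finite group. For a genuine equivariant operad $\P$, write $\P^K$ for the ordinary operad formed by its values on trivial $K$-sets. A \textit{$\P$-ring} is an algebra over $N^\otimes\P$ in genuine $G$-spectra. Here the criterion combines the two kinds of norm.

\begin{mainthm}\label{THMIII}
Let $\P$ be a unital genuine equivariant operad such that every $\P^K$ is $p$-bounded, and let $H\leq G$.
\begin{itemize}
\item[(a)] Suppose that for some $K\leq H$, the space $\P(H/K)$ is nonempty and $\P^K$ has a $p$-norm. If $R$ is a $\P$-ring and $h\in\supp\Phi^HR$, then $\{0,\dots,h\}\subseteq\supp\Phi^KR$.
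\item[(b)] If there is no such $K$, then for every $\Theta\subseteq\N$ there is a $\P$-ring $R$ with $\supp\Phi^HR=\Theta$ and $\supp\Phi^LR\subseteq\Theta$ for all $L\leq G$.
\end{itemize}
Thus the total support $\bigcup_{L\leq G}\supp\Phi^LR$ of a $\P$-ring is an initial segment if (a) applies to every $H$, and otherwise can be any subset of $\N$.
\end{mainthm}

The existence statements above rest on the following exponent theorem. A more general version is given as Proposition \ref{EXPONENT}.

\begin{mainthm}\label{THMIV}
Let $\O$ be a $p$-bounded unital operad with no $p$-norm, and let $F_\O(S^1)$ be the free $\O$-space on the pointed circle. Then the canonical map $F_\O(S^1)\to(QS^1)^\wedge_p$, multiplied by a suitable power of $p$, factors through $S^1$.
\end{mainthm}

\begin{remark}
Several ideas are borrowed. The valuation computation in Lemma \ref{VALUATION} is that of \cite{Hah16}, and the induction in Proposition \ref{NILPOTENCE} is that of \cite{MNN15}. We add the use of Lannes' theory to replace a fixed point by a cohomological condition, and an argument which avoids associativity by proving a uniform bound and then amplifying it.

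The passage from exponents to rings by way of Thom spectra is due to Hahn \cite{Hah17}. For little disks, $F_\O(S^1)$ is an iterated loop space of a sphere, and he applies the theorem of Cohen--Moore--Neisendorfer \cite{CMN79}. For a general operad there is no such description, and Theorem \ref{THMIV} is proved by a different, stable argument.
\end{remark}

\begin{remark}
Theorem \ref{THMI}(b) does not claim that Moore spectra are themselves $\O$-rings, which is what \cite{Bur22} proves for little disks. Its boundedness hypothesis cannot be omitted, by Example \ref{POSTNIKOV}. We use the genuine operadic nerve only to define algebras, and do not address the expectation in \cite{Bon19} that it is an equivalence of homotopy theories.
\end{remark}

\subsection{Organization}

Section \ref{BACK} recalls what we need about operads, free algebras and Lubin--Tate theory. Section \ref{PRELIM} studies the two kinds of $C_p$-space which can occur as $\O(p)$. Section \ref{NORM} treats operads with a norm. Section \ref{NONORM} treats those without, and completes the proofs of Theorems \ref{THMI}, \ref{THMII} and \ref{THMIV}. Theorem \ref{THMIII} is proved in Section \ref{GENUINE}, and Section \ref{EXAMPLES} contains examples.

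\section{Background}\label{BACK}

Limits and colimits are taken in $\infty$-categories, and cohomology has coefficients in $\Fp$ unless others are indicated. Topological operads are replaced by their singular complexes.

\subsection{Unital operads}

\begin{definition}\label{UNITAL}
An \textit{operad} is a single-colored operad in Kan complexes. We call $\O$ \textit{unital} if $\O(0)=*$, the space $\O(1)$ is connected, and $\O(2)\neq\varnothing$. A locally fibrant single-colored genuine equivariant operad $\P$ is \textit{unital} if every $\P^K$ is.
\end{definition}

For such an $\O$, the sphere is the initial $\O$-ring, and limits and smash products of $\O$-rings are again $\O$-rings \cite[\S3.2]{Lur17}. Every $\mathbb E_\infty$-ring is an $\O$-ring. A point of $\O(2)$ gives an $\O$-ring $R$ a multiplication which is unital up to homotopy. Consequently
\begin{equation}\label{UNITSUPP}
h\in\supp R\quad\Longleftrightarrow\quad 1\neq0\ \text{ in } K(h)_0R.
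\end{equation}

\subsection{Free algebras on pointed objects}

Let $\FI$ be the category of finite sets and injections. A \textit{$\Lambda$-sequence} is a presheaf of spaces $X$ on $\FI$ with $X(\varnothing)\simeq*$. A unital operad defines one, by inserting the nullary operation.

Let $\mathcal C$ be a presentably symmetric monoidal $\infty$-category. A \textit{pointed object} is an object $M$ with a map from the unit. It defines a functor $S\mapsto M^{\otimes S}$ on $\FI$. We put
\[
F_X(M)=\colim_{(S,\xi)\in\int X}M^{\otimes S},
\]
where $\int X\to\FI$ is the right fibration classified by $X$. This is pointed by the term $S=\varnothing$. We will use the following properties.

\begin{itemize}
\item[(F1)] $F_X(M)$ is natural in $X$ and $M$, and is preserved by symmetric monoidal left adjoints. There are pointed maps $F_X(M\otimes M')\to F_X(M)\otimes F_X(M')$, induced by the diagonal of $\int X$, and $F_X(UM)\to UF_X(M)$, for any lax symmetric monoidal functor $U$.
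\item[(F2)] $F_\O(M)$ is the free $\O$-algebra on the pointed object $M$ \cite[\S3.1.3]{Lur17}. In particular $F_*(M)$ is the free commutative algebra on $M$. For a connected pointed space $Z$, we have $F_*(Z)\simeq QZ$ \cite{May72}.
\item[(F3)] For a spectrum $I$, there is a natural splitting
\[
F_X(\Sph\vee I)\simeq\bigvee_{m\geq0}D^X_m(I),\qquad D^X_m(I)=X(m)_+\wedge_{h\Sigma_m}I^{\wedge m}.
\]
Indeed, $S\mapsto(\Sph\vee I)^{\wedge S}$ is the left Kan extension of $S\mapsto I^{\wedge S}$ from the groupoid of finite sets. This is a form of Snaith's splitting \cite{Sna74}. We write $D_m$ for $D_m^*$.
\end{itemize}

\subsection{Lubin--Tate theory}\label{LT}

For $h\geq1$, let $E=E_h$ be the Lubin--Tate $\mathbb E_\infty$-ring of the Honda formal group of height $h$ over $\Fp$ \cite{GH04}. We write $\otimes$ for the tensor product of $E$-modules. Choose a coordinate $y$ in degree $0$, with formal group law $\mathbb G$, and let $u_i$ be the coefficient of $y^{p^i}$ in $[p](y)$. Then $u_0=p$, the ring $\pi_0E$ is $\mathbb Z_p[[u_1,\dots,u_{h-1}]]$, and $u_h$ is a unit. Let $\m$ be the maximal ideal. The following facts are standard; see e.g.\ \cite{HSt99}.

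\begin{itemize}
\item[(E1)] $E$ is Bousfield equivalent to $K(0)\vee\dots\vee K(h)$. In $K(j)_*E$, the classes $u_i$ with $i<j$ vanish and $u_j$ is invertible. The second statement holds for any even periodic ring spectrum.
\item[(E2)] Each $E/(u_0,\dots,u_{i-1})=E/u_0\otimes\dots\otimes E/u_{i-1}$ admits an associative $E$-algebra structure \cite[Cor.~3.2]{Ang08}. The algebra $\K=E/\m$ is a wedge of suspensions of $K(h)$.
\item[(E3)] $E^0(BC_p)=\pi_0E[[x]]/[p](x)$ is finite and free over $\pi_0E$, and $N^0(BC_p)=\pi_0N\otimes_{\pi_0E}E^0(BC_p)$ for every perfect module $N$. The transfer of $1$ is $\tau=[p](x)/x$. It satisfies $x\tau=0$. It is nonzero modulo $\m$, and so belongs to a basis.
\end{itemize}

For $a\in\pi_0E$, let $P(a)\in E^0(BC_p)$ be the class of the equivariant map $a^{\otimes p}\colon E\to E$. The operation $P$ is multiplicative, and is a ring map modulo $\tau$. Counting the $C_p$-orbits in $\{1,\dots,p^k\}^p$ gives, for $k\geq1$,
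\begin{equation}\label{PPK}
P(p^k)=p^k+c_k\tau,\qquad c_k=p^{k-1}\big(p^{k(p-1)}-1\big).
\end{equation}
Finally, we need Ando's description of $P$ \cite{And95}, \cite[\S3]{AHS04}.

\begin{itemize}
\item[(E4)] Over $E^0(BC_p)/\tau$, there is a homomorphism $f$ from $\mathbb G$ to its base change along $P$, with $f(y)$ a unit multiple of $\prod_{i=0}^{p-1}(y+_{\mathbb G}[i](x))$.
\end{itemize}

\section{Equivariant preliminaries}\label{PRELIM}

In this section, a $\Pi$-space is a functor from $B\Pi$ to spaces, unless a CW structure is mentioned. Let $e\in H^2(BC_p)$ be the Euler class of the standard character.

\subsection{Homological fixed points}

\begin{definition}
A $C_p$-space $U$ has a \textit{homological fixed point} if $e$ is not nilpotent in $H^*(U_{hC_p})$.
\end{definition}

Every nonzero homogeneous ideal of $H^*(BC_p)$ which is closed under the Bockstein contains a power of $e$. So a map to $BC_p$ is injective on cohomology exactly when $e$ is not nilpotent on its source. In particular, $\O$ has a $p$-norm exactly when $\O(p)$ has a homological fixed point.

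\begin{lemma}\label{SECTION}
Suppose $U$ has a homological fixed point. Let $Z$ be a space with finitely many components, all of whose homotopy groups are finite $p$-groups. If $U_{hC_p}\to BC_p$ factors through a map $Z\to BC_p$, then that map has a section.
\end{lemma}

\begin{proof}
The class $e$ is not nilpotent on some component of $Z$, so we may assume that $Z$ is connected and that $H^*(BC_p)\to H^*(Z)$ is injective. We use two theorems of Lannes. First, $H^*(BC_p)$ is an injective object among unstable algebras over the Steenrod algebra \cite[\S3.8]{Sch94}. Hence there is a retraction $H^*(Z)\to H^*(BC_p)$ of unstable algebras. Second, if $Z$ is nilpotent and $p$-complete with cohomology of finite type, as it is here, then every map of unstable algebras $H^*(Z)\to H^*(BC_p)$ is induced by a map $BC_p\to Z$ \cite[\S3.1]{Lan92}. The composite $BC_p\to Z\to BC_p$ induces the identity on $H^1$, and so is homotopic to the identity.
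\end{proof}

\begin{corollary}\label{INJECTIVE}
If $U$ has a homological fixed point and $N$ is a spectrum whose homotopy groups are finite $p$-groups, then $N^0(BC_p)\to N^0(U_{hC_p})$ is injective.
\end{corollary}

\begin{proof}
Apply Lemma \ref{SECTION} to the fiber of a map $BC_p\to\Omega^\infty N$ in the kernel.
\end{proof}

\subsection{Spaces of finite index}

Let $C_p$ act on $S^{2j-1}\subseteq\mathbb C^j$ by scalars.

\begin{definition}
A $C_p$-space has \textit{finite index} if it admits a $C_p$-map to $(S^{2j-1})^\wedge_p$ for some $j\geq2$.
\end{definition}

\begin{lemma}\label{INDEX}
A $C_p$-space $U$ with bounded mod $p$ homology and no homological fixed point has finite index.
\end{lemma}

\begin{proof}
The circle bundle over $U_{hC_p}$ with Euler class $e$ has total space $(U\times S^1)_{hC_p}$. This fibers over a circle with fiber $U$, so it has bounded cohomology. By the Gysin sequence, multiplication by $e$ is bijective on $H^*(U_{hC_p})$ in large degrees. As $e$ is nilpotent, $H^*(U_{hC_p})$ is bounded. Hence there is a degree above which the cohomology of $U_{hC_p}$ vanishes with coefficients in any finitely generated $\mathbb Z_p$-module.

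We seek a section of a fibration over $U_{hC_p}$ with fiber $(S^{2j-1})^\wedge_p$. The fiber is $(2j-2)$-connected, and $C_p$ acts trivially on its homotopy groups since the action extends to the circle. So for large $j$ every obstruction group is zero.
\end{proof}

\begin{lemma}\label{COINDUCE}
Let $\Pi$ be a finite group, $\chi\colon\Pi\to C_p$ a homomorphism, and $U$ a $\Pi$-space whose restriction to each subgroup of order $p$ has finite index. Then for all large $j$ there is a $\Pi$-map $U\to\chi^*(S^{2j-1})^\wedge_p$.
\end{lemma}

\begin{proof}
For each $C\leq\Pi$ of order $p$, choose a simply connected free linear $C$-sphere $S_C$ and a $C$-map $U\to(S_C)^\wedge_p$. By adjunction we get a $\Pi$-map $U\to W^\wedge_p$, where $W=\prod_C\Map_C(\Pi,S_C)$. This $W$ is a closed smooth $\Pi$-manifold, hence a finite $\Pi$-CW complex. It maps $C$-equivariantly to $S_C$ for each $C$, so its isotropy groups have order prime to $p$. They therefore act trivially on $\chi^*S^{2j-1}$. For $2j>\dim W$ we can thus build a $\Pi$-map $W\to\chi^*S^{2j-1}$ cell by cell, and then $p$-complete it.
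\end{proof}

\section{Operads with a norm}\label{NORM}

In this section $\O$ is a unital operad with a $p$-norm, and $Y=\O(p)_{hC_p}$. For an $\O$-ring $R$, we consider $L=E\wedge R$. This is an $\O$-algebra in $E$-modules, so it has a $C_p$-equivariant structure map
\[
\nu\colon\O(p)_+\wedge L^{\otimes p}\longrightarrow L.
\]
The unit $\eta\colon E\to L$ is a map of $\O$-algebras. Hence $\nu\circ(1\wedge\eta^{\otimes p})$ is equivariantly homotopic to the projection $\O(p)_+\wedge E\to E$ followed by $\eta$.

For $r\in\pi_0L$, let $P(r)\in L^0(Y)$ be the class of $\nu\circ(1\wedge r^{\otimes p})$. Then $P(0)=0$, $P(1)=1$, and $P(ar)=P(a)P(r)$ for $a\in\pi_0E$.

\subsection{A uniform bound}

Fix $n\geq0$ and take $h=n+1$. Put $E'=E/(u_0,\dots,u_{n-1})$ and $u=u_n$. Then $\pi_0E'$ is a discrete valuation ring with uniformizer $u$, and $E'/u\simeq\K$.

\begin{lemma}\label{ORDER}
Let $R$ be a $K(n)$-acyclic $\O$-ring. The annihilator of $1\in\pi_0(E'\wedge R)$ in $\pi_0E'$ is $(u^k)$ for some $k=k(R)\geq0$. Every class in $(E')^0(BC_p)$ which maps to zero in $(E'\wedge R)^0(Y)$ is divisible by $u^k$.
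\end{lemma}

\begin{proof}
The $E$-module $E'[u^{-1}]\wedge R$ is $K(j)$-acyclic for $j\neq n$ by (E1), and for $j=n$ by assumption. So it is zero, which proves the first claim.

Since $E'\wedge R$ has a unital $E$-bilinear multiplication, $u^k$ kills all of its homotopy. The ring $\pi_0E'/u^k$ is self-injective, so there is a linear map $\pi_0(E'\wedge R)\to\pi_0E'/u^k$ taking $1$ to $1$. The graded ring $\pi_*E'$ has global dimension one, so this is realized by a map of left $E'$-modules $E'\wedge R\to E'/u^k$. Its restriction to $E'$ is the quotient map. A class as in the statement therefore vanishes in $(E'/u^k)^0(Y)$, and by Corollary \ref{INJECTIVE} it vanishes in $(E'/u^k)^0(BC_p)$.
\end{proof}

We will bound $k(R)$ independently of $R$. For the next two lemmas suppose $n\geq1$, so that $\pi_0E'=\Fp[[u]]$. Over this ring $[p](x)=x^{p^n}g(x)$, where $g\equiv u$ modulo $x$, and $g$ is a unit multiple of $x^{(p-1)p^n}$ modulo $u$. Thus
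\[
V=\Fp[[u,x]]/(g)\cong\Fp[[x]]
\]
is a quotient of $(E')^0(BC_p)$, and its $x$-adic valuation satisfies $\val(u)=(p-1)p^n$. The class $\tau$ vanishes in $V$, so $P$ induces a ring map $\psi\colon\pi_0E\to V$.

\begin{lemma}[cf.\ \cite{Hah16}]\label{VALUATION}
We have $\psi(u_i)=0$ for $i<n$, and $\val\psi(u)=p-1$.
\end{lemma}

\begin{proof}
By (E4), there is a series $f(y)=cy+\cdots$ over $V$ with $\val(c)=p-1$ and $f([p](y))=[p]^\psi(f(y))$. The left side has leading term $cu\,y^{p^n}$. As $V$ is a domain, $[p]^\psi$ has no terms of degree less than $p^n$, and $cu=\psi(u)c^{p^n}$. Hence $\val\psi(u)=(p-1)p^n-(p-1)(p^n-1)=p-1$.
\end{proof}

Let $DE'$ be the $E$-linear dual of $E'$, and $\epsilon\colon DE'\to E$ the dual of the unit. Below, $C_p$ permutes the factors of a $p$-th tensor power and acts trivially on the last factor $E'$.

\begin{lemma}\label{LIFT}
For some $\gamma\geq0$, the class $x^\gamma$ lies in the image of
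\[
\epsilon^{\otimes p}\otimes1\colon\ \pi_0\big((DE')^{\otimes p}\otimes E'\big)^{hC_p}\longrightarrow(E')^0(BC_p).
\]
\end{lemma}

\begin{proof}
For a perfect $E$-module $W$, put $T(W)=(W^{\otimes p}\otimes E')^{hC_p}[x^{-1}]$. This functor is exact (cf.\ \cite[Prop.~III.1.1]{NiS18}). Indeed, a cofiber sequence $W'\to W\to W''$ gives a finite equivariant filtration of $W^{\otimes p}$ whose extreme layers are $(W')^{\otimes p}$ and $(W'')^{\otimes p}$. The other layers are induced from the trivial group, and $x$ acts by zero on the homotopy fixed points of an induced object.

For $i<n$, the map $T(u_i)$ is multiplication by $P(u_i)$. We have
\[
E^0(BC_p)[x^{-1}]/(u_0,\dots,u_{n-1})=V[x^{-1}],
\]
so by Lemma \ref{VALUATION}, $P(u_i)$ lies in the ideal $(u_0,\dots,u_{n-1})$ once $x$ is inverted. The generators of this ideal act by null maps on $E'$, hence on $T(W)$. So $T(W\otimes\mathrm{fib}(u_i))\to T(W)$ is surjective on homotopy groups for every $W$.

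Now $\epsilon$ is the tensor product of the maps $\mathrm{fib}(u_i)\to E$ for $i<n$. So $T(DE')\to T(E)$ is surjective on homotopy groups. Lift $1$ and clear denominators.
\end{proof}

We fix such a $\gamma$ if $n\geq1$, and put $\gamma=0$ if $n=0$.

\begin{proposition}\label{BOUND}
Every $K(n)$-acyclic $\O$-ring $R$ has $k(R)\leq\gamma$.
\end{proposition}

\begin{proof}
Write $k=k(R)$, and assume $k\geq1$.

Suppose $n=0$. Then $p^k\cdot1=0$ in $\pi_0L$, so $P(p^k)$ vanishes in $L^0(Y)$. By Lemma \ref{ORDER} it is divisible by $p^k$ in $E^0(BC_p)$. This contradicts \eqref{PPK}, since $\tau$ belongs to a basis and $p^k\nmid c_k$.

Suppose $n\geq1$. The equation $u^k\cdot1=0$ in $\pi_0(E'\otimes L)$ says that $\alpha=\eta\circ u^k\epsilon\colon DE'\to L$ is null. So $\alpha^{\otimes p}$ is equivariantly null. Let $\ell$ be a lift of $x^\gamma$ as in Lemma \ref{LIFT}. The equivariant composite
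\[
\O(p)_+\wedge E\xrightarrow{\ \ell\ }\O(p)_+\wedge(DE')^{\otimes p}\otimes E'\xrightarrow{\alpha^{\otimes p}}\O(p)_+\wedge L^{\otimes p}\otimes E'\xrightarrow{\ \nu\ }L\otimes E'
\]
is then null. Since $\eta$ is a map of $\O$-algebras, this composite represents the image of $x^\gamma P(u)^k$ in $(E'\wedge R)^0(Y)$. By Lemma \ref{ORDER}, $u^k$ divides $x^\gamma\psi(u)^k$ in $V$. Taking valuations,
\[
(p-1)p^nk\leq\gamma+(p-1)k,
\]
and so $k\leq\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{THMI}(a)}

\begin{proof}[Proof of Theorem \ref{THMI}(a)]
The $\mathbb E_\infty$-rings $0$, $H\mathbb Q$, $E_h$ and $\Sph$ realize all initial segments. Conversely, suppose that an $\O$-ring $R$ is $K(n)$-acyclic but not $K(n+1)$-acyclic. Form the $\O$-ring
\[
R'=\lim_{\varnothing\neq S\subseteq\{0,\dots,\gamma\}}R^{\wedge S}.
\]
It is $K(n)$-acyclic, as the limit is finite. If $I\to\Sph$ is the fiber of the unit of $R$, then $I^{\wedge(\gamma+1)}\to\Sph$ is the fiber of the unit of $R'$.

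By \eqref{UNITSUPP}, the map $\K\to\K\wedge R$ is split injective, so $\K\wedge I\to\K$ is null. The spectrum $N=E'/u^{\gamma+1}$ has a filtration with $\gamma+1$ layers, each equivalent to $\K$. Hence $N\wedge I^{\wedge(\gamma+1)}\to N$ is null, and $\pi_0N\to\pi_0(N\wedge R')$ is injective. It follows that $u^\gamma\cdot1\neq0$ in $\pi_0(E'\wedge R')$. This contradicts Proposition \ref{BOUND} for $R'$.
\end{proof}

\subsection{Nilpotence of torsion classes}

Now let $h\geq1$ be arbitrary, and assume that all $\O(m)$ are connected. Let $\mathcal N$ be the thick subcategory of $E$-modules generated by $\K$. The homotopy groups of its objects are finite $p$-groups. Call $r\in\pi_0L$ \textit{negligible} if $\phi(r)=0$ for every $E$-module map $\phi\colon L\to N$ with $N\in\mathcal N$.

\begin{lemma}\label{NEGLIGIBLE}
A negligible class $r$ maps to zero in $\pi_0(\K\otimes L)$. Moreover, for every $\phi\colon L\to N$ as above, the map $\phi(r\cdot-)\colon L\to N$ is null, and $\phi(P(r))=0$ in $N^0(Y)$.
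\end{lemma}

\begin{proof}
Let $J\to E$ be the fiber of $E\to\K$. The map $J\otimes\K\to\K$ is null. So for each $N\in\mathcal N$, the map $J^{\otimes s}\otimes N\to N$ is null for large $s$.

Write $W^\vee$ for the Brown--Comenetz dual of a module $W$, so that maps $L\to W^\vee$ correspond to homomorphisms $\pi_0(W\otimes L)\to\mathbb Q/\mathbb Z$. As $\K^\vee\simeq\K$, this duality preserves $\mathcal N$. The cofiber $W_s$ of $J^{\otimes s}\to E$ lies in $\mathcal N$. Testing against $W_s^\vee$ shows that $r$ vanishes in $\pi_0(W_s\otimes L)$. The case $s=1$ is the first claim. In general, $r$ lifts to $J^{\otimes s}\otimes L$ for every $s$. Thus $\phi(r\cdot-)$ factors through $J^{\otimes s}\otimes N\to N$ for every $s$, and is null.

Similarly, for every $s$, the class $\phi(P(r))$ lifts to the cohomology of $Y$ with coefficients in the local system of spectra $(J^{\otimes p})^{\otimes s}\otimes N$. For large $s$, the map from this system to $N$ is a composite of as many fiberwise null maps as we wish. Each of them raises the skeletal filtration by at least one. So $\phi(P(r))$ vanishes on every skeleton of $Y$. Since $N^0(Y)=\mathrm{Hom}(N^\vee_0(Y),\mathbb Q/\mathbb Z)$, it is zero.
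\end{proof}

\begin{proposition}\label{NILPOTENCE}
Every homogeneous torsion class in $\pi_*R$ has nilpotent image in $K(h)_*R$.
\end{proposition}

\begin{proof}
We claim that if $z\in\pi_0L$ and $p^kz$ is negligible, with $k\geq1$, then $p^{k-1}z^{p+1}$ is negligible. Given $\phi\colon L\to N$, put $\xi=\phi(z\cdot P(z))\in N^0(Y)$. Lemma \ref{NEGLIGIBLE}, applied to $\phi(z\cdot-)$ and to $\phi$, gives
\[
(p^k+c_k\tau)\,\xi=\phi\big(z\cdot P(p^kz)\big)=0,\qquad p^k\xi=\phi\big(p^kz\cdot P(z)\big)=0.
\]
So $c_k\tau\xi=0$. As $\O(p)$ is connected, $\xi$ maps $Y$ to the component $\Omega^\infty_vN$ of $v=\phi(z^{p+1})$. Hence $Y\to BC_p$ factors through the fiber $Z$ of the map
\[
BC_p\times\Omega_v^\infty N\longrightarrow\Omega^\infty N
\]
which classifies the product of $c_k\tau$ with the tautological class. By Lemma \ref{SECTION}, $Z\to BC_p$ has a section. That is, there is a class $\xi'\in N^0(BC_p)$ which restricts to $v$ on a point and satisfies $c_k\tau\xi'=0$. By (E3), $\tau\xi'=\tau v$, and therefore $c_kv=0$. This proves the claim.

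Given a torsion class, square it and multiply its image in $\pi_*L$ by a unit of $\pi_*E$. This yields $z\in\pi_0L$ with $p^kz=0$ for some $k$. Applying the claim $k$ times, some power of $z$ is negligible, and so vanishes in $\pi_0(\K\wedge R)$. The result follows from (E2).
\end{proof}

\section{Operads without a norm}\label{NONORM}

In this section $X$ is a $\Lambda$-sequence such that the $C_p$-space $X(p)$ has finite index. By Lemma \ref{INDEX}, this includes every $p$-bounded unital operad with no $p$-norm. The extra generality will be used in Section \ref{GENUINE}.

\subsection{Proof of Theorem \ref{THMIV}}

Let $q\colon F_X(S^1)\to F_*(S^1)\simeq QS^1$ be induced by $X\to*$. Let $\iota\colon S^1\to QS^1$ be the inclusion, and let $\pi\colon QS^1\to S^1$ be the $\mathbb E_\infty$-map extending the identity of the circle group. Theorem \ref{THMIV} is a special case of the following.

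\begin{proposition}\label{EXPONENT}
For some $b\geq1$, the pointed maps $p^b\cdot q$ and $p^b\cdot\iota\pi q$ become homotopic in $(QS^1)^\wedge_p$.
\end{proposition}

\begin{proof}
Let $I\simeq\Sigma^\infty S^1$ be the augmentation ideal of $\Sigma^\infty_+S^1$. It is a nonunital $\mathbb E_\infty$-ring, as is its $p$-completion $\hat I$. We write $\mu_m$ for the structure maps $D_m(I)\to I$ and $D_m(\hat I)\to\hat I$. Homotopy classes of maps $\hat I\wedge\hat I\to\hat I$ form the group $\pi_1\Sph^\wedge_p$. Therefore:
\begin{equation}\label{ETA}
\text{a map to $\hat I$ which factors through the product $\hat I\wedge\hat I\to\hat I$ is killed by $p$.}
\end{equation}

By (F3), $\Sigma^\infty F_X(S^1)\simeq\bigvee_{m\geq1}D^X_m(I)$. We compute the adjoints of our two maps on these summands. The map $\Sigma^\infty_+\pi$ is the $\mathbb E_\infty$-map from the free algebra on $I$ which extends $I\to\Sigma^\infty_+S^1$. So the adjoint of $\iota\pi q$ has components
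\[
\mu^X_m\colon D^X_m(I)\longrightarrow D_m(I)\xrightarrow{\ \mu_m\ }I.
\]
The adjoint of $q$ factors through the counit $\Sigma^\infty QS^1\to\Sigma^\infty S^1$, and is the identity for $m=1$. For $m\geq2$, the component $D_m(\Sigma^\infty Z)\to\Sigma^\infty Z$ of the counit is natural in the connected pointed space $Z$. It thus factors through $\colim_i\Sigma^{-i}D_m(\Sigma^i\Sigma^\infty Z)\simeq0$, and is null. It remains to find one power of $p$ which kills $\mu^X_m\colon D^X_m(I)\to\hat I$ for all $m\geq2$.

First consider the map
\[
\lambda\colon W=X(p)_+\wedge_{hC_p}I^{\wedge p}\longrightarrow\hat I
\]
induced by $\mu_p$. Since $X(p)$ has finite index, $\lambda$ factors through the $p$-completion of $S^{2j-1}_+\wedge_{hC_p}I^{\wedge p}$. The latter is a finite spectrum with cells in dimensions at least $2$, so its maps to $\hat I$ form a finite $p$-group. Hence $p^a\lambda=0$ for some $a$. We claim that $b=a+1$ works. By the transfer, we may check this after replacing $\Sigma_m$ with a subgroup of index prime to $p$.

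If $p\nmid m$, we use $\Sigma_{m-1}\times\Sigma_1$. The restricted map factors through the product, so \eqref{ETA} applies.

If $m=ps$, we use $\Gamma=C_p\wr\Sigma_s$. For $g\colon W\to\hat I$, put $P_s(g)=\mu_s\circ D_s(g)$. Restriction to the $s$ blocks gives a $\Gamma$-map $X(m)\to X(p)^s$. By the associativity of the structure maps, the restriction of $\mu_m^X$ is the composite
\[
X(m)_+\wedge_{h\Gamma}I^{\wedge m}\longrightarrow D_s(W)\xrightarrow{P_s(\lambda)}\hat I.
\]
The splitting $D_s(W\vee W)\simeq\bigvee_iD_i(W)\wedge D_{s-i}(W)$ shows that $P_s(g+g')-P_s(g)-P_s(g')$ is a sum of maps which factor through the product. By \eqref{ETA}, the function $g\mapsto p\,P_s(g)$ is additive. Thus
\[
p^{a+1}P_s(\lambda)=p\,P_s(p^a\lambda)=0.\qedhere
\]
\end{proof}

\subsection{Thom spectra}

We fix $b$ as in Proposition \ref{EXPONENT}. The next argument follows \cite{Hah17}.

\begin{proposition}\label{RETRACT}
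Let $A$ be $\Sph^\wedge_p$ or $E_h$, let $z\in\pi_0A$ be congruent to $1$ modulo the maximal ideal, and let $M=A/(z^{p^b}-1)$. In $A$-modules there is a pointed map $F_X(M)\to M$. If $X$ is a unital operad, its composite with $M\to F_X(M)$ is an equivalence.
\end{proposition}

\begin{proof}
Let $B=BGL_1A$. Spaces over $B$ form a presentably symmetric monoidal $\infty$-category. Both the forgetful functor to spaces and the Thom spectrum functor to $A$-modules are symmetric monoidal left adjoints \cite{ABG18}.

The cover of $gl_1A$ on the units congruent to $1$ has pro-$p$ homotopy groups, and so is $p$-complete. Hence the infinite loop map $QS^1\to B$ determined by $z$ extends to an infinite loop map on $(QS^1)^\wedge_p$. Let $\theta\colon QS^1\to B$ be its $p^b$-th multiple. By Proposition \ref{EXPONENT}, there is a pointed homotopy $\theta q\simeq\theta\iota\pi q$.

The pointed object $(S^1,\theta\iota)$ over $B$ has Thom spectrum $M$. The free commutative algebra on it is $(QS^1,\theta)$, so $F_X$ takes it to $(F_X(S^1),\theta q)$. By (F1), the Thom spectrum of the latter is $F_X(M)$. The homotopy above makes $\pi q$ a pointed map $(F_X(S^1),\theta q)\to(S^1,\theta\iota)$ over $B$, and we take Thom spectra. For an operad, $\pi q$ restricts to the identity on the underlying space $S^1$, which gives the last claim.
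\end{proof}

\begin{proposition}\label{ANYSET}
For every $\Theta\subseteq\N$, there is a pointed spectrum $M$ with a pointed map $F_X(M)\to M$, such that $1\in K(j)_0M$ is nonzero exactly when $j\in\Theta$. If $\Theta=\{1\}$, we may take $H_*(M;\mathbb Z)=0$.
\end{proposition}

\begin{proof}
Let $M_0=H\mathbb Q$, which receives a pointed map from $F_X(M_0)$ since it is an $\mathbb E_\infty$-ring. For $h\geq1$, put
\[
a_i=(1+u_i)^{p^b}-1\in\pi_0E_h,\qquad M_h=E_h/a_0\otimes\dots\otimes E_h/a_{h-1}.
\]
Proposition \ref{RETRACT} and (F1) give a pointed map $F_X(M_h)\to M_h$, first in $E_h$-modules and then in spectra. Each $E_h/a_i$ has a pointed map to the algebra $\K$, hence so does $M_h$. Thus $1\neq0$ in $K(h)_0M_h$.

The element $a_0$ is a unit multiple of $p^c$ for some $c\geq1$ independent of $h$, and $a_i\equiv u_i^{p^b}$ modulo $p$. Hence $u_i^{cp^b}\in(a_0,a_i)$. The $a_i$ therefore form a system of parameters, and so a regular sequence. It follows that $u_i^{cp^b}$ kills $\pi_*M_h$ for all $i<h$.

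Let $M=\prod_{h\in\Theta}M_h$. The maps $F_X(M)\to F_X(M_h)\to M_h$ assemble to a pointed map $F_X(M)\to M$. For $h\in\Theta$, projection to $M_h$ shows that $1\neq0$ in $K(h)_0M$.

Suppose $j\notin\Theta$. The finitely many factors with $h<j$ are $K(j)$-acyclic. The product $M'$ of the others is a module over the even periodic ring $\prod_{h>j}E_h$, and $u_j^{cp^b}$ kills its homotopy. By (E1), $K(j)_*M'=K(j)_*M'[u_j^{-1}]=0$. So $K(j)_*M=0$.

Finally, $M_1=E_1/p^c$ is built from finitely many suspensions of $K(1)$, and so has no integral homology.
\end{proof}

\subsection{Proofs of Theorems \ref{THMI}(b) and \ref{THMII}}

\begin{proof}[Proof of Theorem \ref{THMI}(b)]
Take $X=\O$, let $M$ be as in Proposition \ref{ANYSET}, and put $R=F_\O(M)$. There are pointed maps $M\to R\to M$, so $\supp R=\Theta$ by \eqref{UNITSUPP}. For the second claim, apply Proposition \ref{RETRACT} to $A=\Sph^\wedge_p$ and $z=1+p^i$ with $i\geq2$. Then $A/(z^{p^b}-1)\simeq\Sph/p^{b+i}$.
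\end{proof}

\begin{proof}[Proof of Theorem \ref{THMII}]
Replacing the given class $\alpha$ by a power, we may assume that its Hurewicz image is zero. Then $\alpha$ is torsion, and it vanishes in $H_*(R;\mathbb Q)$ and in each $H_*(R;\Fp)$. By Proposition \ref{NILPOTENCE}, it is nilpotent in $K(h)_*R$ for all $p$ and all $1\leq h<\infty$. The nilpotence theorem \cite[Thm.~3]{HS98} states that a homotopy class of a $p$-local ring spectrum is nilpotent if it is nilpotent in $K(h)$-homology for all $0\leq h\leq\infty$. So $\alpha$ is nilpotent in $\pi_*R_{(p)}$ for each of the finitely many primes dividing its order. Hence it is nilpotent.

Conversely, suppose $\O$ is $p$-bounded with no $p$-norm, and take $R=F_\O(M)$ for $\Theta=\{1\}$. Then $1\in\pi_0R$ is not nilpotent. Its Hurewicz image is zero, since the unit factors through $M$.
\end{proof}

\section{Genuine equivariant operads}\label{GENUINE}

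In this section $\P$ is a unital genuine equivariant operad. For a finite $H$-set $T$, we write $\P(T)$ for the space denoted $\P(G\times_HT\to G/H)$ in \cite{Bon19}. Restriction to $K\leq H$ gives maps $\P(T)\to\P(\mathrm{res}_KT)$. Inserting nullary operations makes $\P(-)$ a presheaf on the category $\FI_H$ of finite $H$-sets and injections.

We give genuine $G$-spectra the $G$-symmetric monoidal structure defined by the norms of Hill--Hopkins--Ravenel. Recall that this structure is distributive \cite[\S3]{Nar17}, and that $\Phi^HN_K^H\simeq\Phi^K$ \cite[App.~B]{HHR16}.

\subsection{Geometric fixed points of free algebras}

We use the operadic left Kan extensions of Nardin--Shah \cite[\S\S4.3, 5.2]{NS22}, in the case of the map $\mathbb E_0\to N^\otimes\P$. They show that the forgetful functor from $\P$-rings to pointed $G$-spectra has a left adjoint $F_\P$, and that $F_\P(W)$ is the $G$-colimit of the indexed smash products $W^{\wedge T}$ over the $G$-$\infty$-category of active arrows from $\mathbb E_0$ to the color of $\P$. By the construction of $N^\otimes\P$, the fiber of this $G$-$\infty$-category over $G/H$ is the right fibration $\mathcal I_H\to\FI_H$ classified by $\P(-)$.

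The functor $\FI_H\to\FI$ sending $T$ to $T/H$ is also a right fibration, up to equivalence, since an $H$-subset is a set of orbits. Let $X_H$ be the $\Lambda$-sequence classifying the composite $\mathcal I_H\to\FI$. For a spectrum $M$, write $M_G$ for its inflation to a $G$-spectrum.

\begin{proposition}\label{PHIFREE}
For a pointed spectrum $M$, there is a pointed equivalence $\Phi^HF_\P(M_G)\simeq F_{X_H}(M)$.
\end{proposition}

\begin{proof}
Restriction preserves parametrized colimits, so we may take $H=G$. Let $\Xi$ be the right adjoint of $\Phi^G$. For a spectrum $N$, maps from a $G$-colimit to $\Xi N$ are natural transformations to the constant $G$-diagram at $\Xi N$. This diagram is zero over every orbit other than $G/G$. It is therefore relatively right Kan extended from the fiber over $G/G$, which receives no arrows from the other fibers. So such transformations are the same as transformations of the restricted diagrams on that fiber. This shows that
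\[
\Phi^GF_\P(M_G)\simeq\colim_{(T,\xi)\in\mathcal I_G}\Phi^G(M_G^{\wedge T}).
\]

It remains to identify the functors $T\mapsto\Phi^G(M_G^{\wedge T})$ and $T\mapsto M^{\wedge T/G}$ on $\FI_G$. Both are symmetric monoidal. Now $\FI_G$ is the free symmetric monoidal $\infty$-category with initial unit on the groupoid $\mathcal B$ of $G$-orbits. So it suffices to compare the resulting functors from $\mathcal B$ to pointed spectra.

For $T\in\mathcal B$, the functor $W\mapsto\Phi^G(W_G^{\wedge T})$ is a symmetric monoidal endofunctor of $\Sp$, and it depends functorially on $T$. It preserves colimits, since $\Phi^GN_K^G\simeq\Phi^K$. The space of colimit-preserving symmetric monoidal endofunctors of $\Sp$ is contractible \cite[\S4.8.2]{Lur17}. So this family is constant at the identity, and we evaluate it on $\Sph\to M$.
\end{proof}

\subsection{Proof of Theorem \ref{THMIII}}

\begin{lemma}\label{XHINDEX}
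In the situation of Theorem \ref{THMIII}(b), the $C_p$-space $X_H(p)$ has finite index.
\end{lemma}

\begin{proof}
Unwinding the definition gives a decomposition over $BC_p$,
\[
X_H(p)_{hC_p}\simeq\coprod_T\P(T)_{h\Pi_T}.
\]
Here $T$ runs over finitely many $H$-sets with orbits labeled by $\mathbb Z/p$, and $\Pi_T$ is the group of automorphisms of $T$ which act on the labels by a translation. Let $\chi\colon\Pi_T\to C_p$ record that translation. For large $j$, we need a $\Pi_T$-map $\P(T)\to\chi^*(S^{2j-1})^\wedge_p$ for each $T$ with $\P(T)\neq\varnothing$. By Lemma \ref{COINDUCE}, it is enough to show that $\P(T)$ has finite index for each subgroup $C\leq\Pi_T$ of order $p$.

Choose $t\in T$ not fixed by $C$, and let $K\leq H$ be its stabilizer. Restricting to the orbit $Ht$ shows that $\P(H/K)\neq\varnothing$. By hypothesis $\P^K$ then has no $p$-norm, so $\P^K(p)$ has finite index by Lemma \ref{INDEX}. As $C$ commutes with $H$, the set $Ct$ is a trivial $K$-set whose $p$ elements are permuted cyclically by $C$. We thus have a $C$-map
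\[
\P(T)\longrightarrow\P(\mathrm{res}_KT)\longrightarrow\P(Ct)\cong\P^K(p),
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMIII}]
The restriction of a $\P$-ring $R$ to $L\leq G$ is a $\P^L$-algebra for the smash product of $L$-spectra. So $\Phi^LR$ is a $\P^L$-ring, and \eqref{UNITSUPP} applies to it.

For (a), a point of $\P(H/K)$ gives a pointed map $N_K^H\mathrm{res}_KR\to\mathrm{res}_HR$, and hence a pointed map $\Phi^KR\to\Phi^HR$. So $\supp\Phi^HR\subseteq\supp\Phi^KR$. The latter is an initial segment by Theorem \ref{THMI}(a).

For (b), Lemma \ref{XHINDEX} allows us to choose $M$ as in Proposition \ref{ANYSET} for $X=X_H$. Put $R=F_\P(M_G)$. For every $L$, the unit of $\Phi^LR$ factors through $\Phi^LM_G\simeq M$, so $\supp\Phi^LR\subseteq\Theta$. By Proposition \ref{PHIFREE} there is a pointed map $\Phi^HR\to M$, so $\supp\Phi^HR=\Theta$.
\end{proof}

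\section{Examples}\label{EXAMPLES}

The commutative operad has a norm at every prime, and the little $d$-disks operads have none. We now give some examples of a different kind.

\begin{example}\label{DM}
Let $\O(m)=\overline{\mathcal M}_{0,m+1}(\mathbb C)$ for $m\geq2$, and $\O(0)=\O(1)=*$. Composition glues stable curves, and the nullary operation forgets a marked point. The projective line with output at $\infty$ and inputs at the $p$-th roots of unity is a $C_p$-fixed point. So Theorems \ref{THMI}(a) and \ref{THMII} apply. In particular, a rationally trivial hypercommutative ring spectrum is $K(h)$-acyclic for all $p$ and all finite $h$.
\end{example}

\begin{example}
The real loci $\overline{\mathcal M}_{0,m+1}(\mathbb R)$ form a suboperad. It has a $2$-norm, since its binary operations form a point. For odd $p$, a $C_p$-fixed point would be a real stable curve with a real automorphism of order $p$ permuting the inputs cyclically. On the component containing the output, this is a real affine map of odd order, hence the identity. So it preserves each of the two or more branches attached to that component, contradicting transitivity. Thus the supports of rings over this operad are initial segments at $p=2$, and are arbitrary at every odd prime.
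\end{example}

\begin{example}
For $d\geq1$, let $\O(m)$ be the space of families $(v_{ij})_{i\neq j}$ in $S^{d-1}$ with $v_{ji}=-v_{ij}$, with the operad structure of \cite{Sin06}. Here the pattern is reversed. The action on $\O(2)=S^{d-1}$ is free. For odd $p$, we get a fixed point by choosing one vector $v$ and setting $v_{ij}=v$ whenever $j-i\in\{1,\dots,(p-1)/2\}$ modulo $p$.
\end{example}

\begin{example}
Let $G=C_2$ act on the operad of Example \ref{DM} by complex conjugation, and let $\P=i_*\O$ be the associated genuine operad. Then $\P^{\{1\}}$ is the complex operad, $\P^{G}$ is the real one, and the value of $\P$ on the free $G$-orbit is a point. Theorem \ref{THMIII}(a) applies to both subgroups, with $K$ trivial. So total supports are initial segments at every prime, although $\P^G$ has no norm at odd primes.

Now multiply $\O$ by a $\Sigma$-free unital $\mathbb E_\infty$-operad with trivial $G$-action. The operads $\P^K$ are unchanged up to equivalence, but the value on the free orbit becomes empty. At odd primes, every subset of $\N$ is now a total support.
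\end{example}

\begin{example}
Let $U$ be an orthogonal $G$-representation of finite or countable dimension, with $U^G\neq0$. The little $U$-disks operad has $\P(T)\simeq\mathrm{Emb}^H(T,U)$, so $\P^K$ has a $p$-norm exactly when $U^K$ is infinite-dimensional. If $U$ is finite-dimensional, Theorem \ref{THMIII}(b) applies to every $H$. Otherwise Theorem \ref{THMIII}(a) applies to every $H$, with $K$ the kernel of the action of $H$ on $U$. This is so even when $U^H$ is a line.
\end{example}

\begin{example}\label{POSTNIKOV}
Let $p=2$, and let $\O$ be the aritywise Postnikov truncation $\tau_{\leq3}\mathbb E_4$. Then $\O(2)\simeq K(\mathbb Z,3)$. The map $\mathbb{RP}^3\to\O(2)_{hC_2}$ is $4$-connected, so $e^2=0$ and $\O$ has no $2$-norm. However, $K(\mathbb Z,3)$ is $K(1)$-acyclic \cite{RW80}, so the conclusion of Corollary \ref{INJECTIVE} holds for $N=E_1/2^k$. This is all that the proof of Theorem \ref{THMI}(a) uses when $n=0$. Hence no $\O$-ring has support $\{1\}$, and boundedness cannot be dropped from Theorem \ref{THMI}(b).
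\end{example}

\end{document}
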